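# Schauder regularity for Toeplitz equations on the ball: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascante, Fàbrega and Pascuas proved that if a symbol φ has no zeros on the sphere and is suitably smooth of order τ, then solutions of $T_\varphi f=h$ inherit the Hölder–Zygmund regularity of order τ from $h$. We determine exactly which continuous nonvanishing symbols have this property, on Hardy and weighted Bergman spaces: $T_\varphi$ must map finitely many specified monomials into the Hölder–Zygmund space. In two endpoint cases we assume a Dini–Lipschitz condition, and we show that it is sharp. We also prove a regularity theorem at a single boundary point.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$ and $\mathbb S$ its boundary. Fix $N\ge0$ and put $d=n+N$.

- If $N=0$, let μ be normalized surface measure on $\Omega=\mathbb S$, and let $A^p$ be the Hardy space.
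- If $N>0$, let μ be the probability measure $c_N(1-|w|^2)^{N-1}dV$ on $\Omega=\overline{\mathbb B}$, and let $A^p$ be the corresponding Bergman space.

Write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. A *symbol* is a bounded Borel function φ on Ω. For $u\in L^1(\mu)$ and $f\in A^1$, set
$$Pu(z)=\int\frac{u(w)\,d\mu(w)}{(1-\langle z,w\rangle)^d},\qquad T_\varphi f=P(\varphi f).$$
Fix $\tau>0$ and an integer $k>\tau$. The holomorphic Hölder–Zygmund space $\Lambda^\tau$, denoted $B^\infty_\tau$ in [CFP], has the norm
$$\|f\|_{\Lambda}=\|f\|_{\Lambda^\tau}=\sup_{|z|\le1/2}|f(z)|+\sup_{z\in\mathbb B}(1-|z|)^{k-\tau}|\nabla^kf(z)|.$$

### Known results

Dyakonov [D] proved that for $n=1$, $N=0$ and a nonvanishing Hölder–Zygmund symbol of order τ, the kernel of $T_\varphi$ lies in $\Lambda^\tau$. Cascante, Fàbrega and Pascuas [CFP, Theorems 1.1, 1.4, 1.5] proved that
$$f\in A^1,\quad T_\varphi f\in\Lambda^\tau\quad\Longrightarrow\quad f\in\Lambda^\tau$$
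when φ has no zeros on $\mathbb S$ and one of the following holds.

- $N=0$ and φ is Hölder–Zygmund of order τ on $\mathbb S$.
- $N\ge0$ and φ belongs to their class $G^{\tau_0}_{\tau,k}$. This requires that $\varphi\in C^k(\mathbb B)$, that its holomorphic derivatives obey the growth bounds of a $\Lambda^\tau$ function, and that $\bar\partial\varphi$ obey a further power bound. Such symbols are Hölder continuous.

To my knowledge these are still the strongest results on this implication in the ball, and they give only sufficient conditions.

There is related work on boundedness and Fredholmness. On the circle, Toeplitz operators on spaces of smooth functions are studied in [JPS, To]. In particular, for $n=1$ and $N=0$, a bounded symbol gives a bounded operator on $\Lambda^\tau$ exactly when $P\varphi\in\Lambda^\tau$ [JPS]. For Fredholm theory on reflexive Bergman spaces see [H]. For $p=1$ in one variable, under logarithmic oscillation conditions, see [V, TV].

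### New results

For $\zeta\in\mathbb S$ put
$$\rho(w)=|1-\langle w,\zeta\rangle|,\qquad Q_s=\{w\in\Omega:\rho(w)\le s\}.$$
For $0<s\le2$ put
$$\omega_\varphi(\zeta,s)=\sup_{Q_s}|\varphi-\varphi(\zeta)|,\qquad \omega_\varphi(s)=\sup_{\zeta\in\mathbb S}\omega_\varphi(\zeta,s),\qquad \ell(s)=\log(8/s).$$
Thus φ is continuous at every point of $\mathbb S$ exactly when $\omega_\varphi(s)\to0$ as $s\to0$. Call φ *Dini–Lipschitz* if $\omega_\varphi(s)=o(1/\ell(s))$. Let $\kappa=\min(n,2)$, and call τ *critical* if $\kappa\tau$ is an integer.

**Theorem A.** *Let $1\le p<\infty$, and let φ be a symbol continuous at every point of $\mathbb S$. If $p=1$ or τ is critical, assume that φ is Dini–Lipschitz. Then any two of the following statements imply the third.*

- **(E)** *φ has no zeros on $\mathbb S$.*
- **(T)** *$T_\varphi z^\alpha\in\Lambda^\tau$ for every multi-index with $|\alpha|<\kappa\tau$.*
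- **(R)** *If $f\in A^p$ and $T_\varphi f\in\Lambda^\tau$, then $f\in\Lambda^\tau$.*

*Moreover, (T) holds if and only if $T_\varphi$ is bounded on $\Lambda^\tau$, and (R) implies*
$$\|f\|_\Lambda\le C(\|T_\varphi f\|_\Lambda+\|f\|_p).\tag{1.1}$$

So for nonvanishing symbols, (T) is necessary and sufficient for regularity. When $\kappa\tau\le1$, it is the single condition $P\varphi\in\Lambda^\tau$.

The theorems of [CFP] quoted above are special cases of (E)+(T)⇒(R) with $p=1$. Indeed, symbols in $G^{\tau_0}_{\tau,k}$ are Hölder continuous and satisfy (T), by [CFP, Propositions 2.6, 2.7, 2.20]. Hölder–Zygmund symbols are covered by the following corollary, which needs smoothness in only one real direction.

**Corollary.** *Let φ satisfy (E) and the continuity hypothesis of Theorem A. Suppose that φ is a finite sum of products $\bar g\psi$, where $g$ is in the ball algebra and ψ is a symbol such that the functions $\theta\mapsto\psi(e^{i\theta}w)$, $w\in\Omega$, are uniformly Hölder–Zygmund of order τ. Then (R) holds.*

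For example, take $\varphi=3+z_1W(|z_1|)+\bar g$, with $W$ any continuous function, $g$ in the ball algebra, and $|W|,|g|\le1$. Then (R) holds for all $p>1$ and all noncritical τ, although φ need not be Hölder continuous of any order.

Sufficiency in Theorem A comes from a theorem at one boundary point. Given ζ, we always use unitary coordinates $z=(z_1,z')$ in which $\zeta=(1,0,\dots,0)$. Define
$$[\alpha]=\alpha_1+\tfrac12(\alpha_2+\dots+\alpha_n),\qquad \mathcal P_\zeta=\operatorname{span}\{(z-\zeta)^\alpha:[\alpha]<\tau\}.$$
Polynomials in $\mathcal P_\zeta$ have degree less than $\kappa\tau$. Let $L=\ell$ if τ is critical and $L=1$ otherwise. Set
$$M_s(u)=\Big(s^{-d}\int_{Q_s}|u|^p d\mu\Big)^{1/p},\qquad [f]_\zeta=\sup_{0\le r<1}(1-r)^{k-\tau}|\partial_r^kf(r\zeta)|,$$
$$\|f\|_\zeta=\|f\|_p+[f]_\zeta+\inf_{q\in\mathcal P_\zeta}\ \sup_{0<s\le2}\frac{M_s(f-q)}{s^\tau L(s)}.$$
We show in Section 3 that $\sup_\zeta\|f\|_\zeta\approx\|f\|_\Lambda$.

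**Theorem B.** *Let $1<p<\infty$ and $\zeta\in\mathbb S$. Let φ be any symbol such that $\varphi(\zeta)\ne0$, $\omega_\varphi(\zeta,s)L(s)\to0$ as $s\to0$, and $\|T_\varphi q\|_\zeta<\infty$ for all $q\in\mathcal P_\zeta$. Then*
$$\|f\|_\zeta\le C(\|T_\varphi f\|_\zeta+\|f\|_p)\qquad(f\in A^p).$$

Finally, the Dini–Lipschitz condition and the degree bound in (T) are sharp. The only case excluded from this assertion is the Hardy space of the disc.

**Theorem C.** *Let $n+N>1$.*

1. *There is $\varphi\in C(\overline{\mathbb B})$ satisfying (E), (T) and $\omega_\varphi=O(1/\ell)$, and there is $f\in A^1\setminus\bigcup_{p>1}A^p$, such that $T_\varphi f$ is holomorphic near $\overline{\mathbb B}$.*
2. *If τ is critical, the same holds with $f\in H^\infty\setminus\Lambda^\tau$.*
3. *Let ν be the largest integer less than $\kappa\tau$. There is a Hölder continuous φ satisfying (E), with $T_\varphi z^\alpha=z^\alpha$ for $|\alpha|<\nu$, for which (R) fails for every $p$.*

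The proof of Theorem B adapts the freezing of coefficients and the pointwise classes of Calderón and Zygmund [CZ]. Condition (T) is in the spirit of $T(1)$ theorems. The $\bar\partial$ integral formulas of [CFP] are not used.

## 2. Standard facts

Implicit constants never depend on ζ, on the scale parameters, or on the functions being estimated. We use the following facts; see [R], [Z, Chapters 1, 2, 4, 5, 7] and [CRW].

**(F1)** $Pf=f$ on $A^1$. Polynomials are dense in $A^p$, and $|f(z)|\le(1-|z|^2)^{-d/p}\|f\|_p$ for $f\in A^p$. The map $P:L^p\to A^p$ is bounded for $1<p<\infty$.

**(F2)** $\mu(Q_s)\lesssim s^d$. For $x\in\mathbb B$ and $a>0$, the Forelli–Rudin estimates give
$$\int\frac{d\mu(w)}{|1-\langle w,x\rangle|^{d}}\lesssim\ell(1-|x|),\qquad\int_{\mathbb B}\frac{(1-|w|)^{a-1}dV(w)}{|1-\langle w,x\rangle|^{n+a+1}}\lesssim\frac1{1-|x|}.$$

**(F3)** $\|f\|_\Lambda\approx\sup_{|z|\le1/2}|f|+\sup_\zeta[f]_\zeta$. Every $f\in\Lambda^\tau$ is a sum $\sum_{j\ge0}f_j$ of polynomials with $\deg f_j\le2^j$ and $\sup_{\mathbb B}|f_j|\lesssim2^{-j\tau}\|f\|_\Lambda$. The decomposition is Jackson's theorem on each complex line through 0, using de la Vallée Poussin means.

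**(F4)** Let $N=0$, and define BMO using the sets $Q_s$, with a norm that includes $\|\cdot\|_1$. Then $P:L^\infty\to\mathrm{BMO}$ is bounded, and $|\int f\bar g\,d\mu|\lesssim\|f\|_1\|g\|_{\rm BMO}$ for holomorphic polynomials $f$. The mean of $|g|$ on $Q_s$ is $\lesssim\ell(s)\|g\|_{\rm BMO}$.

For $w\in\overline{\mathbb B}$ and $0\le r\le1$ we have
$$|w'|^2\le2\rho(w),\qquad|1-r\bar w_1|\ge\max(1-r,\rho(w)/2).\tag{2.1}$$
For a polynomial $g$ of degree at most $j$, the maximum principle gives
$$\sup_{|z|\le R}|g|\le(R/r)^j\sup_{|z|\le r}|g|\qquad(R\ge r>0).\tag{2.2}$$
For polynomials of degree less than $\kappa\tau$, write $\|q\|=\sup_{\mathbb B}|q|$.

Fix an integer $m>\tau+d$. For $0<t\le1/2$ put
$$G_t(z)=\Big(\frac t{1+t-z_1}\Big)^m,\qquad Z_t=\{|z_1-1+t|<t/4,\ |z'|^2<t/4\}.$$
Then $|G_t|\lesssim(1+\rho/t)^{-m}$ on $\overline{\mathbb B}$. On $Z_t$ we have $|G_t|\approx1$ and $1-|z|^2\approx\rho(z)\approx t$.

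## 3. Two estimates at a boundary point

Let $\tau_-$ be the largest weight $[\alpha]<\tau$, and let $\tau_+$ be the smallest weight $[\alpha]\ge\tau$. Then $\tau_+=\tau$ exactly when τ is critical. Whenever the limits exist, define
$$c_\alpha(g)=\lim_{r\to1}\frac{\partial^\alpha g(r\zeta)}{\alpha!},\qquad J_\zeta g=\sum_{[\alpha]<\tau}c_\alpha(g)(z-\zeta)^\alpha.$$
Neither $\mathcal P_\zeta$ nor $J_\zeta$ depends on the choice of unitary coordinates.

Suppose $g$ is holomorphic and $|g|\le1$ on the polydisc
$$\Delta_s=\{|z_1-1|<s,\ |z_i|<\sqrt s\text{ for }i\ge2\}.$$
Then $|c_\alpha(g)|\le s^{-[\alpha]}$. Since $|(w-\zeta)^\alpha|\le(2\rho(w))^{[\alpha]}$ on $\overline{\mathbb B}$, we obtain there
$$|J_\zeta g|\lesssim(1+\rho/s)^{\tau_-},\qquad\text{and}\qquad|g-J_\zeta g|\lesssim(\rho/s)^{\tau_+}\ \text{ where }\rho\le s/4.\tag{3.1}$$

The first lemma is a form of Stein's theorem on improved complex tangential smoothness [S].

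**Lemma 1.** *If $f\in\Lambda^\tau$, then $J_\zeta f$ exists and depends continuously on ζ. For each $\sigma\in(\tau_-,\tau]$ we have $\|J_\zeta f\|\lesssim\|f\|_{\Lambda^\sigma}$. Moreover*
$$|f-J_\zeta f|\lesssim\|f\|_\Lambda\,\rho^\tau L(\rho)\quad\text{on }\overline{\mathbb B}.$$

*Proof.* Normalize $\|f\|_\Lambda=1$ and write $f=\sum f_j$ as in (F3). For $0\le r\le1$, the translate of $\Delta_{2^{-j}}$ centred at $r\zeta$ lies in $\{|z|^2\le1+(n+2)2^{-j}\}$. By (2.2), $|f_j|\lesssim2^{-j\tau}$ there. Hence
$$|\partial^\alpha f_j(r\zeta)|\lesssim2^{j([\alpha]-\tau)}.$$
This is summable when $[\alpha]<\tau$, so $J_\zeta f=\sum J_\zeta f_j$, uniformly in ζ. Existence and continuity follow. The same argument with σ in place of τ gives the bound for $\|J_\zeta f\|$. Finally, (3.1) gives
$$|f-J_\zeta f|\lesssim\sum_{2^j\rho\le1/4}2^{-j\tau}(2^j\rho)^{\tau_+}+\sum_{2^j\rho>1/4}2^{-j\tau}(2^j\rho)^{\tau_-}\lesssim\rho^\tau L(\rho).\qquad\square$$

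Lemma 1 and (F3) show that
$$\sup_\zeta\|f\|_\zeta\approx\|f\|_\Lambda.\tag{3.2}$$

For $0<t\le1$ and $g\in L^p$, define
$$E_t(g)=\min_{q\in\mathcal P_\zeta}\ \sup_{t\le s\le2}\frac{M_s(g-q)}{s^\tau L(s)}.$$
This is a seminorm that vanishes on $\mathcal P_\zeta$. It is finite for every $g\in L^p$, which will allow us to absorb error terms.

**Lemma 2.** *(a) Let $1<p<\infty$. If $M_s(u)\le s^\tau$ for $t\le s\le2$, then $E_t(Pu)\le C_0$, where $C_0=C_0(n,N,p,\tau)$.*

*(b) Let ε be a bounded nondecreasing function. If $\int_{Q_s}|u|\,d\mu\le\varepsilon(s)s^{d+\tau}$ for all $s>0$, then*
$$(1-r)^{k-\tau}|\partial_r^kPu(r\zeta)|\lesssim\sum_{j\ge0}2^{j(\tau-k)}\varepsilon(2^j(1-r)).$$

*Proof.* (a) Since $Q_2=\Omega$, the hypothesis holds for all $s\ge t$. Put $s_j=2^jt$. Split $u$ into the finitely many pieces $u_0=u1_{Q_t}$ and $u_j=u1_{Q_{s_j}\setminus Q_{s_{j-1}}}$, where $j\ge1$ and $s_j<4$. Then
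$$\|u_j\|_p\le s_j^{\tau+d/p},\qquad\|u_j\|_1\lesssim s_j^{\tau+d}.$$
By (2.1) there is $c=c(n)>0$ such that $|\langle z-\zeta,w\rangle|\le\rho(w)/2$ whenever $z\in\Delta_{cs_j}$ and $\rho(w)\ge s_j/2$. Since $\operatorname{Re}(1-\bar w_1)\ge0$, the number $1-\langle z,w\rangle$ then avoids the negative axis and has modulus at least $s_j/4$. Thus, for $j\ge1$, $Pu_j$ extends holomorphically to $\Delta_{cs_j}$ and is $O(s_j^\tau)$ there.

Put $q_0=0$ and $q_j=J_\zeta Pu_j$ for $j\ge1$. Fix $s\in[t,2]$. If $j\ge1$ and $cs_j\ge4s$, then (3.1) gives
$$M_s(Pu_j-q_j)\lesssim s_j^\tau(s/s_j)^{\tau_+}.$$
These terms sum to $O(s^\tau L(s))$. The remaining indices have $s_j\lesssim s$. For them, (F1) and (3.1) give
$$M_s(Pu_j-q_j)\lesssim s^{-d/p}s_j^{\tau+d/p}+s_j^\tau(s/s_j)^{\tau_-},$$
and these terms sum to $O(s^\tau)$. Taking $q=\sum q_j$ proves (a).

(b) By (2.1), $|\partial_r^kPu(r\zeta)|\lesssim\int|u|(1-r+\rho)^{-d-k}d\mu$. Decompose this integral using the sets $Q_{2^j(1-r)}$. $\square$

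## 4. Proof of Theorem B

Write $T=T_\varphi$ and $h=Tf$. We may assume that $B:=\|h\|_\zeta+\|f\|_p$ is finite. For any $q\in\mathcal P_\zeta$,
$$\varphi(\zeta)(f-q)=h-Tq-Pu,\qquad u=(\varphi-\varphi(\zeta))(f-q).\tag{4.1}$$
As $\mathcal P_\zeta$ is finite dimensional, $\|Tq\|_\zeta\lesssim\|q\|$. Fix $t$, put $E=E_t(f)$, and let $q=q_t$ attain the minimum defining $E$.

**Step 1: absorption.** Let $\epsilon=|\varphi(\zeta)|/(2C_0)$. Choose δ so that $\omega_\varphi(\zeta,s)L(s)\le\epsilon$ for $s\le\delta$. For $t\le s\le\delta$ we have $M_s(u)\le\epsilon Es^\tau$. For $s\ge\delta$ we have $M_s(u)\le C_\delta(\|f\|_p+\|q\|)s^\tau$. Applying $E_t$ to (4.1) and using Lemma 2(a), we get
$$|\varphi(\zeta)|E\le\tfrac12|\varphi(\zeta)|E+C(B+\|q\|).$$
Since $E$ is finite,
$$E\le C_1(B+\|q\|),\tag{4.2}$$
with $C_1$ independent of $t$.

**Step 2: the size of $q$.** Let $t\le\eta\le1/2$. For all $s\ge\eta$ we have $M_s(f-q)\le Es^\tau L(\eta)$. Therefore
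$$\|(f-q)G_\eta\|_p\lesssim EL(\eta)\sum_{j\ge0}2^{-jm}(2^j\eta)^{\tau+d/p}\lesssim EL(\eta)\eta^{\tau+d/p}.$$
Apply the pointwise bound in (F1) to $(f-q)G_\eta$ and to $f$. This gives
$$\sup_{Z_\eta}|q|\lesssim E\eta^\tau L(\eta)+\eta^{-d/p}\|f\|_p.$$
In the variables $((z_1-1)/\eta,\,z'/\sqrt\eta)$, the set $Z_\eta$ is a fixed open set. Equivalence of norms in finite dimensions gives $\eta^{[\alpha]}|c_\alpha(q)|\lesssim\sup_{Z_\eta}|q|$. Hence
$$\|q\|\le C_2\eta^{\tau-\tau_-}L(\eta)E+C_\eta\|f\|_p.$$
Fix η so that $C_1C_2\eta^{\tau-\tau_-}L(\eta)\le1/2$. Together with (4.2), this yields
$$E_t(f)+\|q_t\|\lesssim B\qquad(0<t\le\eta).$$

**Step 3: the limit.** Along a sequence $t\to0$, the $q_t$ converge to some $q\in\mathcal P_\zeta$. Then $\|q\|\lesssim B$ and $M_s(f-q)\lesssim Bs^\tau L(s)$ for all $0<s\le2$.

For this $q$, the function $u$ in (4.1) satisfies $M_s(u)\lesssim Bs^\tau$, because $\omega_\varphi(\zeta,s)L(s)$ is bounded. Hölder's inequality and Lemma 2(b) give $[Pu]_\zeta\lesssim B$. Also $[q]_\zeta=0$, since $q(r\zeta)$ has degree less than $k$ in $r$. Now (4.1) gives $[f]_\zeta\lesssim B$. $\square$

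The constant depends on φ and ζ only through $\sup|\varphi|$, a lower bound for $|\varphi(\zeta)|$, a majorant of $\omega_\varphi(\zeta,\cdot)$, and the constant in $\|Tq\|_\zeta\lesssim\|q\|$.

## 5. A parametrix and the passage from $A^1$ to $A^p$

This section uses classical ideas; compare [V, TV]. For a symbol $e$, define the submultiplicative norm
$$\|e\|_*=\sup|e|+\sup_{0<s\le2}\omega_e(s)\ell(s).$$

**Lemma 3.** $\|T_e\|_{A^1\to A^1}\le C(n,N)\|e\|_*$.

*Proof.* By density it suffices to estimate $T_ef$ for polynomials $f$.

For $N=0$ we use the BMO multiplier argument of Stegenga and Janson. If $g_Q$ is the mean of $g$ on $Q=Q_s$, then
$$\bar eg-\overline{e(\zeta)}g_Q=\overline{(e-e(\zeta))}\,g+\overline{e(\zeta)}(g-g_Q).$$
By (F4), $\|\bar eg\|_{\rm BMO}\lesssim\|e\|_*\|g\|_{\rm BMO}$. Consequently
$$\|T_ef\|_1=\sup_{|u|\le1}\Big|\int f\,\overline{\bar e\,Pu}\,d\mu\Big|\lesssim\|e\|_*\|f\|_1.$$

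For $N>0$, the reproducing formula with parameter $N+1$ reads $f=\int f(x)k_x\,d\mu(x)$, where
$$k_x(w)=\frac{c_{N+1}}{c_N}\,\frac{1-|x|^2}{(1-\langle w,x\rangle)^{d+1}}.$$
It suffices to show that $\|T_ek_x\|_1\lesssim\|e\|_*$. By (F2), $\|k_x\|_1\lesssim1$. Write $x=r\zeta$ and $D=|1-\langle w,x\rangle|\ge1-|w|$. By (2.1), $|e(w)-e(\zeta)|\lesssim\|e\|_*/\ell(D)$. Also
$$\frac{\ell(1-|w|)}{\ell(D)}\le1+\log\frac D{1-|w|}\lesssim\Big(\frac D{1-|w|}\Big)^{N/2}.$$
Fubini's theorem and the two integral estimates in (F2) now give
$$\|T_ek_x-e(\zeta)k_x\|_1\lesssim\|e\|_*(1-|x|)\int_{\mathbb B}\frac{(1-|w|)^{N/2-1}}{D^{n+N/2+1}}\,dV(w)\lesssim\|e\|_*.\qquad\square$$

**Lemma 4.** *Let φ be continuous at every point of $\mathbb S$ and satisfy (E).*

*(a) $T_\varphi$ is Fredholm on $A^p$ for $1<p<\infty$.*

*(b) Suppose φ is Dini–Lipschitz and $1<p_0<d/(d-\frac12)$. If $f\in A^1$ and $T_\varphi f\in A^{p_0}$, then $f\in A^{p_0}$.*

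*Proof.* We first find a smooth function ψ on $\mathbb C^n$ such that
$$\psi\varphi=1+e+v\quad\text{on }\Omega,$$
where $v$ is bounded and vanishes near $\mathbb S$, and $\sup|e|$ is as small as we wish. In case (b) we also make $\|e\|_*$ as small as we wish.

Let $g(z)=\chi(|z|)/\varphi(z/|z|)$, where $\chi\in C_c^\infty(0,2)$ and $\chi(1)=1$. Its Euclidean modulus of continuity ϖ tends to 0, and is $o(1/\ell)$ in case (b). Mollifications ψ of $g$ converge uniformly to $g$ and satisfy
$$\omega_{\psi-g}(s)\le2\min\big(\sup|\psi-g|,\ \varpi(\sqrt{2s})\big).$$
So in case (b), $\|\psi-g\|_*\to0$.

Next, $e_0=g\varphi-1$ vanishes on $\mathbb S$. Hence $e_r=e_01_{\{|w|>r\}}$ satisfies
$$\sup|e_r|\le\omega_{e_0}(1-r),\qquad\omega_{e_r}\le\min(\omega_{e_0},\sup|e_r|).$$
Thus $e_r\to0$ uniformly as $r\to1$, and $\|e_r\|_*\to0$ in case (b). Take $e=(\psi-g)\varphi+e_r$ and $v=e_0-e_r$.

The commutator $Ku=\psi Pu-P(\psi u)$ is the integral operator on Ω with kernel
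$$\frac{\psi(z)-\psi(w)}{(1-\langle z,w\rangle)^d}=O\big(|1-\langle z,w\rangle|^{1/2-d}\big).$$
For $N=0$ this follows by dominated convergence along radii. By (2.1) and (F2), $\mu\{w:|1-\langle z,w\rangle|\le s\}\lesssim s^d$ uniformly in $z$. Minkowski's inequality therefore shows that $K:L^1\to L^{p_0}$ is bounded.

Also, $K$ is compact on $L^p$ for $1<p<\infty$. Indeed, the part of the kernel where $|1-\langle z,w\rangle|\le s$ has operator norm $O(\sqrt s)$ by Schur's test, and the remaining kernel is bounded.

The operator $T_v$ maps $A^1$ boundedly into the bounded holomorphic functions on a larger ball, so it is compact on $A^p$. For $f\in A^p$, $p>1$, we have
$$T_\psi T_\varphi f=(I+T_e)f+T_vf+PK(\varphi f),\tag{5.1}$$
$$T_\varphi T_\psi f=(I+T_e)f+T_vf-P(\varphi Kf).$$
When $\sup|e|$ is small, $I+T_e$ is invertible on $A^p$. This proves (a).

In case (b), Lemma 3 and density extend (5.1) to $f\in A^1$. Choose $e$ so that $T_e$ has norm less than 1 on both $A^1$ and $A^{p_0}$. If $T_\varphi f\in A^{p_0}$, then (5.1) gives $(I+T_e)f\in A^{p_0}$. Since $I+T_e$ is surjective on $A^{p_0}$ and injective on $A^1$, we conclude that $f\in A^{p_0}$. $\square$

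## 6. Proof of Theorem A and the Corollary

Write $T=T_\varphi$. The space
$$Y=\{f\in A^p:Tf\in\Lambda^\tau\},\qquad\|f\|_Y=\|f\|_p+\|Tf\|_\Lambda,$$
is complete. So (R) implies (1.1) by the closed graph theorem.

By hypothesis, $\varepsilon(s)=\sup_{x\le\min(s,2)}\omega_\varphi(x)L(x)$ is bounded and tends to 0 as $s\to0$. For $f\in\Lambda^\tau$, Lemma 1 gives
$$|(\varphi-\varphi(\zeta))(f-J_\zeta f)|\lesssim\|f\|_\Lambda\,\varepsilon(\rho)\rho^\tau.\tag{6.1}$$
Use (4.1) with $q=J_\zeta f$ and apply Lemma 2(b). We obtain
$$(1-r)^{k-\tau}\big|\partial_r^k\big(Tf-\varphi(\zeta)f-TJ_\zeta f\big)(r\zeta)\big|\le\vartheta(1-r)\|f\|_\Lambda,\tag{6.2}$$
where ϑ is bounded and nondecreasing, and $\vartheta(0+)=0$.

If (T) holds, then $\|TJ_\zeta f\|_\Lambda\lesssim\|J_\zeta f\|\lesssim\|f\|_\Lambda$. So (6.2) and (F3) show that $T$ is bounded on $\Lambda^\tau$. The converse is trivial.

### (E) and (T) imply (R)

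By Lemma 4(b) we may assume $p>1$. By (T) and (3.2), $\|Tq\|_\zeta\lesssim\|q\|$ for $q\in\mathcal P_\zeta$, uniformly in ζ. Theorem B therefore applies at every ζ with a uniform constant, and (3.2) gives (R).

### (T) and (R) imply (E)

Suppose φ vanishes at $\zeta_0=(1,0,\dots,0)$, and put $f_t=t^\tau G_t$. Then $|f_t|\le t^\tau$ on $\mathbb B$ and
$$|\nabla^kf_t(z)|=Ct^{\tau+m}|1+t-z_1|^{-m-k}.$$
Hence $\|f_t\|_\Lambda\approx1$, while $\|f_t\|_{\Lambda^\sigma}\lesssim t^{\tau-\sigma}$ for $0<\sigma<\tau$.

Let $t\to0$. By Lemma 1 and (T), $\sup_\zeta\|TJ_\zeta f_t\|_\Lambda\to0$. Also $[f_t]_\zeta\to0$ uniformly outside each neighbourhood of $\zeta_0$, so $\sup_\zeta|\varphi(\zeta)|[f_t]_\zeta\to0$. Finally, $Tf_t$ and its derivatives tend to 0 uniformly on $\{|z|\le r_0\}$ for each $r_0<1$. Using (6.2) for $r>r_0$, we get
$$\limsup_{t\to0}\|Tf_t\|_\Lambda\lesssim\vartheta(1-r_0).$$
Letting $r_0\to1$ shows that $\|Tf_t\|_\Lambda+\|f_t\|_p\to0$. This contradicts (1.1).

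### (E) and (R) imply (T)

We may assume $p>1$, since (R) for $p=1$ implies (R) for $p=2$. The main point is that solutions with regular data realize every boundary jet.

**Claim.** *For every ζ, the map $J_\zeta:Y\to\mathcal P_\zeta$ is onto.*

By Lemma 4(a) and density of polynomials, the range of $T$ in $A^p$ has a finite-dimensional complement consisting of polynomials. Let Π be the bounded projection onto this complement along the range. There is a bounded linear operator $V$ on $A^p$ with $TV=I-\Pi$. In particular, $V(\Lambda^\tau)\subset Y$.

For $0<t\le1/2$ and a vector $\gamma=(\gamma_\alpha)_{[\alpha]<\tau}$, put
$$h_{t,\gamma}=G_t\sum_{[\alpha]<\tau}\gamma_\alpha t^{-[\alpha]}(z-\zeta)^\alpha.$$
When $|\gamma|=1$, the function $h=h_{t,\gamma}$ satisfies
$$\|h\|_p\lesssim t^{d/p},\qquad\|h\|_\Lambda\lesssim t^{-\tau},\qquad\max_{[\alpha]<\tau}t^{[\alpha]}|c_\alpha(h)|\gtrsim1.\tag{6.3}$$
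To see this, note that $t+|z_1-1|+|z'|^2\lesssim|1+t-z_1|$ for $|z|\le1+t/2$. On that ball, therefore, $|h|\lesssim(t/|1+t-z_1|)^{m-\tau}\lesssim1$. Integration gives the first bound, and Cauchy's estimates give the second. For the third, $h$ is independent of $t$ in the variables $((z_1-1)/t,z'/\sqrt t)$, and $G_t(\zeta)=1$. So $\gamma\mapsto(t^{[\alpha]}c_\alpha(h))$ is a fixed triangular map with unit diagonal.

Suppose the claim fails at ζ. By counting dimensions, for each $t$ there is a unit vector γ such that $f=Vh$, with $h=h_{t,\gamma}$, has $J_\zeta f=0$. By (6.3) and (1.1),
$$\|f\|_p\lesssim t^{d/p},\qquad\|f\|_\Lambda\lesssim t^{-\tau}.$$
Put $u=(\varphi-\varphi(\zeta))f$. Then $\|u\|_p\lesssim t^{d/p}$, and (6.1) gives $|u|\lesssim t^{-\tau}\varepsilon(\rho)\rho^\tau$. Since $h=\Pi h+\varphi(\zeta)f+Pu$, we have
$$c_\alpha(h)=c_\alpha(Pu)+O(t^{d/p})\qquad([\alpha]<\tau).$$

By (2.1), the derivative $\partial_z^\alpha$ of the kernel of $P$ at $z=r\zeta$ is $O(\rho(w)^{-d-[\alpha]})$, uniformly in $r$. Hence $|c_\alpha(Pu)|\lesssim\int|u|\rho^{-d-[\alpha]}d\mu$. Fix $R\ge1$. Use the pointwise bound for $u$ on $Q_{Rt}$ and Hölder's inequality on its complement. This gives
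$$|c_\alpha(Pu)|\lesssim t^{-\tau}\varepsilon(Rt)(Rt)^{\tau-[\alpha]}+t^{d/p}(Rt)^{-[\alpha]-d/p}.$$
With the last part of (6.3), we obtain
$$1\lesssim R^\tau\varepsilon(Rt)+R^{-d/p}+t^{d/p}.$$
Letting $t\to0$ and then $R\to\infty$ gives a contradiction. The claim follows.

Given $\zeta_0$, choose finitely many $g_i\in Y$ whose jets at $\zeta_0$ form a basis of $\mathcal P_{\zeta_0}$. By the continuity in Lemma 1, their jets remain uniformly linearly independent for ζ near $\zeta_0$, and so form a basis of $\mathcal P_\zeta$. By compactness of $\mathbb S$, for every ζ and every $q\in\mathcal P_\zeta$ there is $g\in Y$ with $J_\zeta g=q$ and $\|g\|_Y\lesssim\|q\|$.

Now let $f\in\Lambda^\tau$. For each ζ choose such a $g$ with $J_\zeta g=J_\zeta f$. Applying (6.2) to $f-g$ and (1.1) to $g$ gives
$$[Tf]_\zeta\le[Tg]_\zeta+C\|f-g\|_\Lambda\lesssim\|f\|_\Lambda.$$
Thus $Tf\in\Lambda^\tau$ by (F3), and (T) holds. Theorem A is proved. $\square$

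### Proof of the Corollary

We verify (T). The idea that smoothness along circles controls Cauchy integrals goes back to Ahern and Schneider; see [R, §6.4].

Jackson's theorem along the circles $e^{i\theta}w$ gives $\psi w^\alpha=\sum_j u_j$, where $|u_j|\lesssim2^{-j\tau}$ and $u_j(e^{i\theta}w)$ is a trigonometric polynomial of degree at most $2^j$. The product $\bar gu_j$ has no frequencies above $2^j$. As μ is rotation invariant, $F_j=P(\bar gu_j)$ is a polynomial of degree at most $2^j$.

By (2.1) and (F2), $|\nabla^kF_j(z)|\lesssim2^{-j\tau}(1-|z|)^{-k}$. Applying (2.2) to these derivatives with $r=1-2^{-j-1}$ improves this to
$$|\nabla^kF_j(z)|\lesssim2^{-j\tau}\min\big(2^j,(1-|z|)^{-1}\big)^k.$$
Summing over $j$ shows that $T_{\bar g\psi}z^\alpha\in\Lambda^\tau$. $\square$

## 7. Proof of Theorem C

### A family of symbols

Let $d>1$ and $\zeta=(1,0,\dots,0)$. Put
$$t_j=2^{-j},\qquad x_j=1-t_j,\qquad D_j=\{\lambda\in\mathbb C:|\lambda-x_j|<t_j/8\}.$$
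These discs are disjoint. Write $2D_j$ for the concentric disc of twice the radius. Fix a radial function $\chi\in C_c^\infty(\{|\lambda|<1/8\})$ with integral 1, and put $\chi_j(\lambda)=t_j^{-2}\chi((\lambda-x_j)/t_j)$.

Given an integer $\nu\ge0$ and functions $u_j\in C_c^\infty(D_j)$, define
$$e(\lambda)=(1-|\lambda|^2)^{2-d}(-\partial_\lambda)^\nu\sum_{j\ge j_0}u_j(\lambda),\qquad\varphi(z)=1+e(z_1).$$
In each example $\sup_{D_j}|e|\to0$, so (E) holds once $j_0$ is large.

Let β be a multi-index in the variables $z'$, and put $b=|\beta|$, with $b=0$ if $n=1$. If $z'^\beta F(z_1)\in A^1$, then
$$T_e\big(z'^\beta F(z_1)\big)=C_b\,z'^\beta\sum_{j\ge j_0}\int\frac{u_j(\lambda)\,\partial_\lambda^\nu\big[(1-|\lambda|^2)^bF(\lambda)\big]}{(1-z_1\bar\lambda)^{d+b}}\,dA(\lambda),\tag{7.1}$$
where $C_b=(d+b-1)/\pi$.

Indeed, $e(w_1)w'^\beta F(w_1)$ is orthogonal to every monomial not of the form $w_1^iw'^\beta$. The image of $|w'^\beta|^2d\mu$ under $w\mapsto w_1$ is a multiple of $(1-|\lambda|^2)^{d+b-2}dA$. So the left side of (7.1) is $z'^\beta$ times the Bergman projection of $eF$ on the disc for this weight. Integration by parts on each $D_j$ gives (7.1).

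The function $(1-|\lambda|^2)^b\lambda^i$ has degree $b+i$ in λ. Hence
$$T_\varphi z^\alpha=z^\alpha\qquad(|\alpha|<\nu).\tag{7.2}$$

For parts 1 and 2 we will choose $\nu\ge\kappa\tau$, an integer $b\ge0$ and coefficients $a_j>0$, and set
$$F(\lambda)=\sum_{j\ge1}\frac{a_j}{(1-x_j\lambda)^{d+b}},\qquad f=z_2^bF(z_1),\qquad H=\partial_\lambda^\nu\big[(1-|\lambda|^2)^bF\big].$$
The factor $z_2^b$ is omitted when $n=1$. Suppose that $f\in A^1$ and that, on $D_j$ for large $j$,
$$|H|\approx ja_jt_j^{-d-\nu},\qquad|\nabla^iH|\le C_i\,ja_jt_j^{-d-\nu-i}\quad(i\ge1).\tag{7.3}$$
Take $u_j=-a_j\chi_j/(C_bH)$. Then $|e|\lesssim1/j$ and $|\nabla e|\lesssim1/(jt_j)$ on $D_j$. Consequently
$$|e(\lambda)-e(\lambda')|\lesssim\sup_j\frac{\min(1,2^j|\lambda-\lambda'|)}j\lesssim\frac1{\ell(|\lambda-\lambda'|)}.$$
Thus φ is continuous and $\omega_\varphi=O(1/\ell)$. Condition (T) follows from (7.2). By (7.1) and the mean value property,
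$$T_\varphi f=z_2^b\sum_{j<j_0}a_j(1-x_jz_1)^{-d-b},$$
which is holomorphic near $\overline{\mathbb B}$. It remains to choose the data, verify (7.3), and identify the regularity of $f$. Write $(d)_\nu=d(d+1)\cdots(d+\nu-1)$.

### Part 1

Take any integer $\nu\ge\kappa\tau$, together with $b=0$ and $a_j=j^{-3}$. By (F2), $\|(1-x_jz_1)^{-d}\|_1\lesssim j$, so $f\in A^1$. On the other hand, $f(x_j\zeta)\ge j^{-3}(2t_j)^{-d}$. By (F1), $f$ belongs to no $A^p$ with $p>1$.

Here
$$H=(d)_\nu\sum_i i^{-3}x_i^\nu(1-x_i\lambda)^{-d-\nu}.$$
On $2D_j$, the terms with $i\le j$ sum to $O(j^{-3}t_j^{-d-\nu})$. For $i>j$,
$$x_i^\nu(1-x_i\lambda)^{-d-\nu}=(1-\lambda)^{-d-\nu}\big(1+O(2^{j-i})\big).$$
Therefore
$$H=(d)_\nu(1-\lambda)^{-d-\nu}\big(\tfrac12j^{-2}+O(j^{-3})\big)\quad\text{on }2D_j.$$
This and Cauchy's estimates give (7.3).

### Part 2

Take $\nu=\kappa\tau$ and $a_j=jt_j^{d+\nu}$. If $n=1$, let $b=0$ and $\Phi=F^{(\nu)}/(d)_\nu$. If $n\ge2$, let $b=\nu$ and $\Phi=F$. In both cases
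$$\Phi(\lambda)=\sum_i i\,x_i^{\nu-b}\Big(\frac{t_i}{1-x_i\lambda}\Big)^{d+\nu}.$$
On $2D_j$, the last factor is $1+O(2^{i-j})$ for $i\le j$, and $O(2^{j-i})$ for $i>j$. Since $\sum_i i(1-x_i^{\nu-b})<\infty$, we get
$$\Phi=\tfrac12j^2+O(j)\ \text{ on }2D_j,\qquad\Phi^{(i)}=O(jt_j^{-i})\ \text{ on }D_j\quad(i\ge1).$$
If $n=1$, then $H=(d)_\nu\Phi$, and (7.3) follows. If $n\ge2$, Leibniz' rule gives $H=\nu!(-\bar\lambda)^\nu\Phi+O(j)$ on $D_j$, as well as $|\nabla^iH|\lesssim j^2t_j^{-i}$. Again (7.3) follows.

The function $f$ is bounded. For $n=1$, we have $|f|\le\sum jt_j^\nu$. For $n\ge2$, (2.1) gives $|f|\lesssim\rho^{\nu/2}\ell(\rho)^2$.

Let $\partial^\alpha=\partial_1^\nu$ if $n=1$, and $\partial^\alpha=\partial_2^\nu$ if $n\ge2$. Then $[\alpha]=\tau$, so $\partial^\alpha$ annihilates $\mathcal P_\zeta$. If $f$ were in $\Lambda^\tau$, Lemma 1 and Cauchy's estimates on $Z_{t_j}$ would give
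$$|\partial^\alpha f(x_j\zeta)|\lesssim\ell(t_j)\lesssim j.$$
But $|\partial^\alpha f(x_j\zeta)|\approx\Phi(x_j)\approx j^2$. Hence $f\notin\Lambda^\tau$.

### Part 3

Let ν be the largest integer less than $\kappa\tau$, and fix $0<\eta<\tau-\nu/\kappa$. Take $u_j=t_j^{d+\nu+\eta}\chi_j$. On $D_j$ we have $|e|\lesssim t_j^\eta$ and $|\nabla e|\lesssim t_j^{\eta-1}$. So φ is Hölder continuous of order η, and (7.2) holds.

Take $q=z_1^\nu$ and $b=0$ if $n=1$. Take $q=z_2^\nu$ and $b=\nu$ if $n\ge2$. By (7.1) and the mean value property, there is $c\ne0$ such that
$$T_eq=c\,z_2^b\sum_{j\ge j_0}t_j^{d+\nu+\eta}x_j^b(1-x_jz_1)^{-d-b}.$$
Evaluate $\partial_1^kT_eq$ at $x_j$ if $n=1$, and at $(x_j,\sqrt{t_j}/2,0,\dots,0)$ if $n\ge2$. At these points $1-|z|\approx t_j$, and all terms of the sum are positive. Hence
$$|\partial_1^kT_eq|\gtrsim t_j^{\nu/\kappa+\eta-k}.$$
Since $\nu/\kappa+\eta<\tau$, we conclude that $T_\varphi q\notin\Lambda^\tau$. Thus (T) fails, and by Theorem A, (R) fails for every $p$. $\square$

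## References

- **[CFP]** C. Cascante, J. Fàbrega, D. Pascuas, *On integral equations related to weighted Toeplitz operators*, arXiv:1009.3128.
- **[CRW]** R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).
- **[CZ]** A. P. Calderón, A. Zygmund, *Local properties of solutions of elliptic partial differential equations*, Studia Math. 20 (1961).
- **[D]** K. M. Dyakonov, *Toeplitz operators and arguments of analytic functions*, Math. Ann. 344 (2009).
- **[H]** R. Hagger, *The essential spectrum of Toeplitz operators on the unit ball*, arXiv:1705.04553.
- **[JPS]** S. Janson, J. Peetre, S. Semmes, *On the action of Hankel and Toeplitz operators on some function spaces*, Duke Math. J. 51 (1984).
- **[R]** W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
- **[S]** E. M. Stein, *Singular integrals and estimates for the Cauchy–Riemann equations*, Bull. Amer. Math. Soc. 79 (1973).
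- **[To]** V. A. Tolokonnikov, *Algebras of Toeplitz operators in spaces of smooth functions*, Math. Notes 49 (1991).
- **[TV]** J. Taskinen, J. A. Virtanen, *Spectral theory of Toeplitz and Hankel operators on the Bergman space $A^1$*, New York J. Math. 14 (2008).
- **[V]** J. A. Virtanen, *Fredholm theory of Toeplitz operators on the Hardy space $H^1$*, Bull. London Math. Soc. 38 (2006).
- **[Z]** K. Zhu, *Spaces of Holomorphic Functions in the Unit Ball*, Springer, 2005.
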